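\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title{\Large A Sharp Threshold for Compressed Sensing with Generative Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Compressed sensing with an $L$-Lipschitz generative model $G:\R^k\to\R^n$ asks
for an estimate of $x$, from $m$ linear measurements, whose error is at most
$\delta$ plus $C$ times the distance from $x$ to the image of the radius-$r$
ball. For nonadaptive measurements and a large constant $C$, the optimal $m$ is
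known up to a constant factor. We determine it up to a factor $1+o(1)$,
including its dependence on $C$. It is the solution $m_0$ of
\[
  m_0\log\frac{C}{\sqrt{1-m_0/n}}=k\log\frac{CLr}{\delta},
\]
provided that $Lr/\delta$ and $m_0$ tend to infinity and
$C\ge 1+(Lr/\delta)^{-o(1)}$.

First, we construct a model for which every algorithm below this threshold
fails with probability $1-o(1)$, even if it chooses its measurements
\emph{adaptively}. Second, we give a decoder that reaches the threshold for
every model, using independent Gaussian measurements. In the worst case over
$G$, then, neither adaptivity nor a tailored measurement matrix improves even
the leading constant.
\end{abstract}

\section{Introduction}

Compressed sensing estimates a vector $x\in\R^n$ from far fewer than $n$ linear
measurements, using the knowledge that $x$ is close to some small set of
structured vectors. Traditionally this is the set of sparse vectors, and the
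estimate $x^*$ should satisfy
\begin{equation}\label{eq:sparse}
  \norm{x-x^*}\le C\min_{\text{$k$-sparse }x'}\norm{x-x'}
\end{equation}
with good probability for each fixed $x$. (All vector norms are Euclidean and
all logarithms are natural.) For constant $C$, the optimal number of
nonadaptive measurements is $\Theta(k\log\frac nk)$~\cite{CRT06,DIPW10}. If
each measurement may depend on the outcomes of the earlier ones, then
$O(k\log\log n)$ are enough~\cite{IPW11}.

Bora, Jalal, Price and Dimakis~\cite{BJPD17} replaced sparsity by the range of
an $L$-Lipschitz generative model $G:\R^k\to\R^n$. With $B_k(r)$ the ball of
radius $r$ in $\R^k$, the goal becomes
\begin{equation}\label{eq:goal}
  \norm{x-x^*}\le C\min_{z\in B_k(r)}\norm{x-G(z)}+\delta .
\end{equation}
Write $T=Lr/\delta$. They showed that $O(k\log T)$ Gaussian measurements
achieve~\eqref{eq:goal} with $C=6$. Kamath, Karmalkar and Price~\cite{KKP19}
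proved that, for constant $C$, some models require $\Omega(\min(k\log T,n))$
nonadaptive measurements. Liu and Scarlett~\cite{LS20} independently proved a
bound of the same order for noisy measurements of a vector in the range of $G$.
These results do not determine how the number of measurements trades off
against $C$, what the leading constant is, or whether adaptivity helps as it
does for sparsity.

We answer all three questions. For $C\ge1$ and $T>1$, define $m_0\in(0,n)$ by
\begin{equation}\label{eq:m0}
  \Phi(m_0)=k\log(CT),\qquad\text{where}\qquad
  \Phi(m)=m\log\frac{C}{\sqrt{1-m/n}} .
\end{equation}
Our main theorem is that some $L$-Lipschitz model requires $(1-o(1))m_0$
measurements, even of an adaptive algorithm that only has to succeed with a
small constant probability. Our second result is that $(1+o(1))m_0$ independent
Gaussian measurements suffice for every $L$-Lipschitz model. Both hold as
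$T,m_0\to\infty$, with no relation assumed between $k$ and $n$. The lower bound
also assumes $m_0\le kT^{o(1)}$, which is automatic when $C\ge1+T^{-o(1)}$.
Some special cases of the threshold, each up to a factor $1+o(1)$, are:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
approximation factor & ambient dimension & measurements\\ \hline
fixed $C>1$ & $n\gg k\log T$ & $k\log T/\log C$\\
any $C\ge2$ & $n\gg m_0$ & $k+k\log T/\log C$\\
$C=1+\epsilon$, \ $T^{-o(1)}\le\epsilon\ll1$ & $n\gg\epsilon^{-2}k\log T$
  & $\epsilon^{-1}k\log T$\\
$C=1$ & $k\log T\ll n\le kT^{o(1)}$ & $\sqrt{2nk\log T}$
\end{tabular}
\end{center}
Without any limits, we obtain the bound $\Theta(\min(n,\,k+k\log T/\log C))$
for all $C\ge2$ and $T\ge4$, with or without adaptivity. This contains the main
theorem of~\cite{KKP19}.

The dependence on $C$ has precedents for sparse vectors. Price and
Woodruff~\cite{PW11,PW12} used the capacity of the Gaussian channel to prove
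nonadaptive lower bounds for~\eqref{eq:sparse} that scale as $1/\epsilon$ and
as $1/\log C$. Our hard input, a codeword plus Gaussian noise, follows theirs.
Jalal, Karmalkar, Dimakis and Price~\cite{JKDP21} gave a capacity lower bound
for an arbitrary prior, again for nonadaptive measurements and up to constant
factors. Reeves, Xu and Zadik~\cite{RXZ19} showed that entropy divided by
capacity is the exact threshold for one particular problem: a random sparse
binary vector, measured by a Gaussian matrix with Gaussian noise. To handle
adaptivity we use soft covering~\cite{Wyn75,HV93} in place of capacity. The idea
that soft covering fails rarely enough to survive a union bound over an
adversary's choices is taken from work on the wiretap
channel~\cite{Cuf16,GCP16}.

As for upper bounds, decoding to the best-fitting point of a finite set was
analyzed in~\cite{JM16,RJEP17}. That decoder gives the right constant when
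$C\to\infty$, and we use it as a starting point. For $C$ near $1$ the problem is
related to model selection aggregation, where the optimal rate is known up to
constant factors and is attained by estimators that leave the candidate
set~\cite{Tsy03,Aud07}. Our estimate also leaves the range of $G$,
which~\eqref{eq:goal} allows. The decoder enumerates a net of that range, so we
make no claim of computational efficiency.

\section{Proof overview}

This section states the results formally and describes the ideas behind them.
The lower and upper bounds are proved independently of each other.

\subsection{Lower bound for adaptive recovery}

An \emph{adaptive algorithm} chooses vectors $a_1,a_2,\dots$ one at a time,
learns $\ip{a_i}{x}$ exactly after each choice, and finally outputs some
$x^*\in\R^n$. It knows $G$, it may be randomized, and its choices may be
arbitrary measurable functions of what it has seen.

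Suppose that the range of $G$ contains $N\approx T^k$ independent samples of
$\mathcal N(0,(K^2-1)I_n)$, and let $x$ be one of them plus noise
$g\sim\mathcal N(0,I_n)$. Then $x$ is within about $\sqrt n$ of the range. If
$x$ were a fresh sample of $\mathcal N(0,K^2I_n)$, then $m$ measurements would
leave an error of about $K\sqrt{n-m}$, which is too large once
$K>C/\sqrt{1-m/n}$. A fixed measurement carries about $\log K$ nats of
information about the codeword. So one expects $x$ to behave like a fresh
sample as long as $m\log K<\log N$, and this suggests the function $\Phi$.

The difficulty is that an adaptive algorithm can aim at the codewords it
currently finds likely, which raises the signal-to-noise ratio
(see~\cite{PW13}). We therefore do not track information step by step. The
density of a complete sequence of answers $y$ depends on the algorithm only
through the matrix $A$ that it uses when it receives those answers. This density
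is an average of $N$ independent terms, one per codeword. After a truncation, it
can be bounded from below for \emph{all} pairs $(A,y)$ at once. Hence the
answers of every adaptive algorithm are close to Gaussian in total variation.
Finally, we have the algorithm use its own output as one more measurement. A
good output would make the answers atypically large.

\paragraph{Constructing the model.}
Isolated codewords account for the term $k\log T$ in~\eqref{eq:m0}. To gain the
remaining $k\log C$, we replace each codeword by a random $k$-dimensional
ellipsoid, at no cost in the Lipschitz constant. The result is the following.

\begin{theorem}\label{thm:lower}
For every $\eta\in(0,1/2)$ there is a $\kappa>0$ with the following property.
Suppose that $C\ge1$, $T=Lr/\delta\ge1/\kappa$, and
$1/\kappa\le m_0\le kT^{\kappa}$. Then there is an $L$-Lipschitz
$G:\R^k\to\R^n$ such that every adaptive algorithm making at most $(1-\eta)m_0$
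measurements has an input $x$ on which it satisfies~\eqref{eq:goal} with
probability at most $\eta$.
\end{theorem}

Some upper bound on $m_0$ is needed here. Projecting $x$ onto the span of a
$\delta$-net of the range achieves $C=1$ with $(3T)^k$ measurements, whereas
for $C=1$ we have $m_0\to\infty$ as $n\to\infty$.

\subsection{Matching decoder for Gaussian measurements}

Passing to a net replaces the range of $G$ by a finite set $S$ of size about
$(CT)^k$. The point of $S$ that best fits the measurements has approximation
factor $O(|S|^{1/m})$. We must replace the hidden constant by $\sqrt{1-m/n}$.

The decoder keeps an estimate $c$ and a list of candidates from $S$, and reads
the measurements in blocks of $b$ rows. Let $s^*$ be the point of $S$ nearest to
$x$. If $c$ is at least $e^h$ times as far from $x$ as $s^*$ is, then the angle
between $s^*-c$ and $x-c$ has sine at most $e^{-h}$. We use the block to test
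every candidate for this property. A candidate $s$ for which $s-c$ is nearly
orthogonal to $x-c$ passes with probability about $e^{-bh}$. So either the list
shrinks by about this factor, or a typical survivor points toward $x$, in which
case a greedy step (as in~\cite{Jon92}) improves $c$. Only a small fraction of
the blocks can be of the second kind, so about $\log|S|/h$ rows suffice. The
factor $\sqrt{1-m/n}$ is gained by always working in the subspace that has not
yet been measured.

\begin{theorem}\label{thm:finite}
Let $\eta\in(0,1/2)$, $C\ge1$, $H>0$, and let $S\subset\R^n$ satisfy
$1\le|S|\le e^H$. Suppose that $m\le(1-\eta)n$ and $\Phi(m)\ge(1+\eta)H$. Let
$A\in\R^{m\times n}$ have independent $\mathcal N(0,1)$ entries. There is a
randomized decoder that, for each $x\in\R^n$, computes from $(A,Ax)$ a vector
$x^*$ with
\[
  \norm{x-x^*}\le C\min_{s\in S}\norm{x-s},
\]
except with probability $O(1/m+1/H)$. The implied constant depends only on
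$\eta$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For every $\eta\in(0,1/2)$ there is a $\kappa>0$ with the following property.
Suppose that $C\ge1$, $T\ge1/\kappa$, and $m\ge\max((1+\eta)m_0,1/\kappa)$. Then
for every $L$-Lipschitz $G:\R^k\to\R^n$ there is a decoder that uses $m$
independent Gaussian measurements and, for each $x$, satisfies~\eqref{eq:goal}
with probability at least $1-\eta$.
\end{theorem}

\begin{corollary}\label{cor:order}
For all $n,k\ge1$, $C\ge2$ and $T\ge4$, the number of measurements needed to
achieve~\eqref{eq:goal} with probability $3/4$, for the worst $L$-Lipschitz $G$,
is
\[
  \Theta\Big(\min\Big(n,\ k+\frac{k\log T}{\log C}\Big)\Big).
\]
This holds for both adaptive and nonadaptive algorithms, with absolute implied
constants.
\end{corollary}

\section{Lower bound proof}

We first put adaptive algorithms into a normal form and dispose of the case of
fewer than $k$ measurements. We then show that a random union of ellipsoids
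looks Gaussian to every algorithm, and place such a union in the range of a
Lipschitz map.

\paragraph{Notation.}
For a matrix, $\norm{\cdot}$ is the operator norm. We write $\phi_v$ for the
density of $\mathcal N(0,vI_q)$, and $t_+=\max(t,0)$. For $d\le n$ we identify
$\R^d$ with the span of the first $d$ coordinates of $\R^n$. The standard
Gaussian estimates that we use are listed in Fact~\ref{fact:gauss}.

\paragraph{Orthonormal strategies.}
For $q\le d$, a \emph{strategy} of length $q$ is a measurable map
$y\mapsto A_y$ from $\R^q$ to $q\times d$ matrices with orthonormal rows, in
which row $i$ depends only on $y_1,\dots,y_{i-1}$. The \emph{transcript} of
$x\in\R^d$ is the unique $y$ with $y=A_yx$.

Consider a deterministic adaptive algorithm that makes at most $q-1$
measurements, and restrict it to inputs in $\R^d$. Project its measurement
vectors and its output onto $\R^d$. This changes no answer and does not increase
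the error. Pad to $q-1$ measurements, and append the output as the $q$th
measurement vector. Now apply Gram--Schmidt, replacing any vector that lies in
the span of its predecessors by the first coordinate vector that does not. The
original answers can be computed from the new ones, so this defines a strategy.
The projected output lies in the row space of $A_y$, and therefore
\begin{equation}\label{eq:energy}
  \norm{x-x^*}^2\ge\norm{x}^2-\norm{y}^2 .
\end{equation}
We will bound the success probability of every deterministic algorithm on one
fixed distribution of inputs. By averaging, every randomized algorithm then has
an input on which the same bound holds.

\begin{lemma}\label{lem:density}
Fix a strategy and $s\in\R^d$, and let $g\sim\mathcal N(0,vI_d)$. The transcript
$y$ of $s+g$ has density $\phi_v(y-A_ys)$. Given $y$, the projection of $g$ onto
$\ker A_y$ is a centered isotropic Gaussian of variance $v$ on that subspace.
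\end{lemma}
\begin{proof}
Suppose inductively that, given $y_1,\dots,y_{i-1}$, the projection of $g$ onto
the orthogonal complement of the first $i-1$ rows is such a Gaussian. Under this
conditioning row $i$ is a fixed unit vector $a_i$ in that complement. Hence
$y_i\sim\mathcal N(\ip{a_i}{s},v)$, and $y_i$ is independent of the projection
of $g$ onto the complement of the first $i$ rows. This continues the induction.
Multiplying the conditional densities gives the formula.
\end{proof}

\paragraph{Linear models.}
Below $k$ measurements, a linear model is already hard.

\begin{lemma}\label{lem:linear}
Let $d=\min(n,k)$, $\theta\in(0,1)$, $T^2\ge4/\theta$, and
$G(z)=L(z_1,\dots,z_d,0,\dots,0)$. For every $C$, an adaptive algorithm making
$m\le(1-\theta)d-1$ measurements has an input on which it
satisfies~\eqref{eq:goal} with probability at most $10/(\theta d)$.
\end{lemma}
\begin{proof}
Let $q=m+1$ and $x\sim\mathcal N(0,vI_d)$ with $v=(Lr)^2/(2d)$. By Chebyshev's
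inequality, $x\in G(B_k(r))$ except with probability $2/d$. For such $x$,
success and~\eqref{eq:energy} imply
$\norm x^2-\norm y^2\le\delta^2=2dv/T^2\le v(d-q)/2$. By
Lemma~\ref{lem:density}, the left side is distributed as $v\chi^2_{d-q}$. So this
inequality has probability at most $8/(d-q)\le8/(\theta d)$.
\end{proof}

\paragraph{The likelihood ratio of one ellipsoid.}
Fix $K>1$ and $\beta\in(0,1)$. Let $U\in\R^{d\times k}$ have independent
$\mathcal N(0,K^2-1)$ entries, let $w$ be uniform on the unit sphere of $\R^k$,
and let $g\sim\mathcal N(0,I_d)$, all independent. For $y\in\R^q$ and a
$q\times d$ matrix $A$ with orthonormal rows, define
\[
  p_U(A,y)=\E_{w}\,\phi_1(y-AUw),\qquad
  \Lambda_U(A,y)=\frac{p_U(A,y)}{\phi_{K^2}(y)} .
\]
Since $Uw+g\sim\mathcal N(0,K^2I_d)$, we have $\E_U\Lambda_U(A,y)=1$. By
Lemma~\ref{lem:density}, the transcript of $Uw+g$ under any strategy has density
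$\phi_{K^2}(y)$, and its conditional density given $U$ is $p_U(A_y,y)$. Define
$M$ by
\begin{equation}\label{eq:M}
  \log M=\log\frac1\beta+\min\Big\{\,q\log K+\sqrt{\tfrac{2}{\beta}\,q\log K},\ \
  \big((q-k)_++1\big)\log K+\frac{q}{2\beta}\Big\}.
\end{equation}
The first expression will be used for bounded $C$, and the second for large $C$.

\begin{lemma}\label{lem:ratio}
For every strategy, the transcript $y$ of $x=Uw+g$ satisfies
$\Pr[\Lambda_U(A_y,y)>M]\le2\beta$.
\end{lemma}
\begin{proof}
We prove the bound separately for each expression in the minimum.

Let $\nu=A_yg=y-A_yUw$. Given $(U,w)$, the density of $y$ is $\phi_1(\nu)$,
while $p_U(A_y,y)$ integrates to $1$ over $y$. By Markov's inequality,
$p_U(A_y,y)\le\phi_1(\nu)/\beta$ except with probability $\beta$. Also
\[
  \log\frac{\phi_1(\nu)}{\phi_{K^2}(y)}
  =q\log K+\sum_{i=1}^q\frac12\Big(\frac{y_i^2}{K^2}-\nu_i^2\Big).
\]
Write $g=K^{-2}x+\sqrt{1-K^{-2}}\,g'$, where $g'$ is standard Gaussian and
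independent of $x$. Then $\nu=K^{-2}y+\sqrt{1-K^{-2}}\,A_yg'$, and $A_yg'$ is
standard Gaussian and independent of $y$. So the $(y_i/K,\nu_i)$ are independent
pairs of standard Gaussians with correlation $1/K$. Each term of the sum has
mean $0$ and variance $1-K^{-2}\le2\log K$. Chebyshev's inequality now gives the
first bound.

For the second, condition on $(w,Uw,g)$, which determines $y$. For a fixed unit
vector $w'$, the vector $A_yUw'$ is then Gaussian with covariance
$(K^2-1)(1-\ip{w}{w'}^2)I_q$. So the conditional expectation of
$\phi_1(y-A_yUw')$ is at most $(2\pi\,w'^{\top}\Sigma w')^{-q/2}$, where
$\Sigma=K^2I_k-(K^2-1)ww^\top$. We have $\Sigma\succeq I_k$ and
$\det\Sigma=K^{2(k-1)}$. For uniform $w'$, Fact~\ref{fact:sphere} gives
\[
  \E_{w'}(w'^{\top}\Sigma w')^{-q/2}\le K^{1-\min(k,q)} .
\]
Indeed, for $q\ge k$ this follows from $w'^\top\Sigma w'\ge1$, and for $q<k$
Jensen's inequality bounds the left side by $K^{-(k-1)q/k}\le K^{1-q}$. By
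Markov's inequality, each of
\[
  p_U(A_y,y)\le(2\pi)^{-q/2}K^{1-\min(k,q)}/\beta,\qquad
  \norm y^2\le K^2q/\beta
\]
fails with probability at most $\beta$. The latter implies
$\phi_{K^2}(y)\ge(2\pi)^{-q/2}K^{-q}e^{-q/(2\beta)}$. Dividing gives the second
bound.
\end{proof}

\paragraph{Soft covering against all strategies.}
The next lemma says that slightly more than $M$ ellipsoids fool every strategy
simultaneously, including strategies that depend on the ellipsoids.

\begin{lemma}\label{lem:cover}
Suppose that $k\le2d$. Let $R=3K\sqrt d/\beta$, and let $U_1,\dots,U_N$ be
independent copies of $U$, where
\begin{equation}\label{eq:N}
  N\ge\frac{6d^2M}{\beta^2}\log\frac{15MR^2}{\beta}.
\end{equation}
With probability at least $1/2$, these matrices have the following property. For
every strategy of length $q$, the transcript of $U_iw+g$, with $i$ uniform in
$[N]$, is within total variation distance $7\beta$ of $\mathcal N(0,K^2I_q)$.
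\end{lemma}
\begin{proof}
Since $\E\norm U\le K(\sqrt d+\sqrt k)\le3K\sqrt d$, we have
$\Pr[\norm U>R]\le\beta$. Let $\mathcal P$ be the set of pairs $(A,y)$ in which
$A$ has orthonormal rows and $\norm y\le R$. Define
\[
  f_{A,y}(U)=\min(\Lambda_U(A,y),M)\cdot\mathbf 1[\norm U\le R].
\]
Then $\E f_{A,y}\le1$ and $\E f_{A,y}^2\le M$. For $t\ge0$ we have
$e^{-t}\le1-t+t^2/2$, so the Chernoff bound gives, for each fixed pair,
\begin{equation}\label{eq:chernoff}
  \Pr\Big[\frac1N\sum_if_{A,y}(U_i)<\E f_{A,y}-\beta\Big]
  \le e^{-N\beta^2/(2M)} .
\end{equation}

Let $\zeta=\beta/(5MR^2)$. The set $\mathcal P$ lies in the unit ball of the norm
$\max(\norm A,\norm y/R)$, in dimension $q(d+1)\le2d^2$. So it contains a
$\zeta$-net for this norm of size at most $(3/\zeta)^{2d^2}$. Suppose that
$\norm U\le R$, and move $(A,y)$ by at most $\zeta$ within $\mathcal P$. The
quantity $\norm{y-AUw}$ is at most $2R$ and changes by at most $2\zeta R$. Hence
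$\log p_U$ changes by at most $4\zeta R^2$. Likewise $\log\phi_{K^2}(y)$ changes
by at most $\zeta R^2$. As $t\mapsto\min(e^t,M)$ is $M$-Lipschitz, $f_{A,y}(U)$
changes by at most $5M\zeta R^2=\beta$. By~\eqref{eq:N}, the right side
of~\eqref{eq:chernoff} is at most $(3/\zeta)^{-3d^2}$. A union bound over the net
therefore shows that, with probability at least $1/2$,
\begin{equation}\label{eq:uniform}
  \frac1N\sum_i\Lambda_{U_i}(A,y)\ge\E f_{A,y}-3\beta
  \qquad\text{for all }(A,y)\in\mathcal P .
\end{equation}

Fix matrices satisfying~\eqref{eq:uniform}, and then any strategy. By
Lemma~\ref{lem:density}, the transcript has density
$p(y)=\phi_{K^2}(y)\cdot\frac1N\sum_i\Lambda_{U_i}(A_y,y)$. The set
$\{\norm y>R\}$ has mass at most $\beta$ under $\phi_{K^2}$, so the total
variation distance is
\[
  \int(\phi_{K^2}-p)_+\le\beta+\int\phi_{K^2}(y)
  \big(1-\E f_{A_y,y}+3\beta\big)\,dy .
\]
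Here the expectation is over a fresh matrix $U$, independent of the strategy.
Thus Lemma~\ref{lem:ratio} applies, and
\[
  \int\phi_{K^2}(y)\,\E f_{A_y,y}\,dy
  \ge\E_U\int p_U(A_y,y)\,
  \mathbf 1[\Lambda_U(A_y,y)\le M,\ \norm U\le R]\,dy\ge1-3\beta .
\]
The distance is therefore at most $7\beta$.
\end{proof}

\paragraph{A model whose range contains many ellipsoids.}

\begin{lemma}\label{lem:model}
Let $0<\rho\le Lr/8$. Given at most $(Lr/(8\rho))^k$ matrices
$V_i\in\R^{n\times k}$ with $\norm{V_i}\le\rho$, there is an $L$-Lipschitz
$G:\R^k\to\R^n$ such that $V_iw\in G(B_k(r))$ for all $i$ and all $\norm w\le1$.
\end{lemma}
\begin{proof}
Let $a=\rho/L$. By comparing volumes, a maximal $4a$-separated subset of
$B_k(r/2)$ has at least $(r/(8a))^k$ points. Assign a distinct point $z_i$ to
each matrix. The balls of radius $2a$ around the $z_i$ lie in $B_k(r)$ and have
disjoint interiors. Define $F(v)=v$ for $\norm v\le1$, and
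$F(v)=(2-\norm v)v/\norm v$ for $1\le\norm v\le2$. This map is continuous and
expands neither radial nor tangential directions, so it is $1$-Lipschitz. It
vanishes when $\norm v=2$. Set $G(z)=V_iF((z-z_i)/a)$ on the $i$th ball, and
$G(z)=0$ elsewhere. Then $G$ is continuous, $L$-Lipschitz on each ball, and
constant outside the balls. Hence it is $L$-Lipschitz, and $G(z_i+aw)=V_iw$.
\end{proof}

\paragraph{Lower bound.} It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\eta$ is arbitrary, it suffices to treat algorithms with at most
$(1-2\eta)m_0$ measurements. If no $\kappa$ worked, there would be a sequence of
parameter settings for which the conclusion fails and along which $T\to\infty$,
$m_0\to\infty$ and $m_0\le kT^{o(1)}$. We show that the conclusion holds far
enough along a subsequence. Asymptotic notation refers to this sequence, and
implied constants may depend on $\eta$.

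Let $H=k\log(CT)$ and $q=\lfloor(1-\eta)m_0\rfloor$. Then $q\to\infty$, and
eventually the algorithm makes at most $q-1$ measurements. Since $\Phi(m)/m$ is
increasing,
\begin{equation}\label{eq:q}
  q\le(1-\eta)n,\qquad q\log C\le\Phi(q)\le(1-\eta)H .
\end{equation}
If $q\le(1-\eta/2)k$ infinitely often, Lemma~\ref{lem:linear} with
$\theta=\eta/2$ finishes the proof. So assume $q>(1-\eta/2)k$.
Then~\eqref{eq:q} gives $\log C\le(2/\eta)\log T$, and so $H=O(k\log T)$.

\emph{Parameters.} Let $d=\min(n,q^2)$ and $\ell=\log(C/\sqrt{1-q/d})$.
Eventually $q\le(1-\eta)d$ and $k\le2d$. Also
$q\ell\le\Phi(q)+1\le(1-\eta)H+1\le H$. Set
\[
  \xi=\frac\eta8\min\Big(1,\frac Hq\Big),\qquad K=e^{\ell+2\xi},\qquad
  \beta=\frac{\eta}{20},\qquad\lambda=\frac{2\delta}{\xi C\sqrt d}.
\]
These choices satisfy
\begin{equation}\label{eq:params}
  \xi=T^{-o(1)},\quad \xi d\to\infty,\quad C\le K=O(C),\quad
  \frac qd\le1-K^{-2}\le\min(1,2\log K)=O(\xi).
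\end{equation}
Let $M$ and $R$ be as in~\eqref{eq:M} and Lemma~\ref{lem:cover}. Then
$\lambda R=6\delta K/(\beta\xi C)=\delta T^{o(1)}$. Hence
$N=\lfloor(Lr/(8\lambda R))^k\rfloor$ has $\log N=(1-o(1))k\log T$.

\emph{There are enough ellipsoids.} We claim that eventually
$\log M\le(1-\eta/2)k\log T$. After passing to a subsequence, either $C$ is
bounded or $C\to\infty$. If $C$ is bounded, then $H=(1+o(1))k\log T$ and
$q\log K\le(1-3\eta/4)H+1$, so the first expression in~\eqref{eq:M} proves the
claim. If $C\to\infty$, then~\eqref{eq:q} gives
\[
  q\le\frac{H}{\log C}=o(k\log T),\qquad
  \log C\le\frac Hq=o(k\log T),\qquad
  (q-k)_+\log C\le(1-\eta)k\log T .
\]
As $\log K=\log C+O(1)$, the second expression proves the claim. Moreover,
$\log d\le2\log k+o(\log T)=o(k\log T)$ and $\log(MR^2)=O(k\log T)$. So
condition~\eqref{eq:N} eventually holds.

\emph{The hard distribution.} Draw $U_1,\dots,U_N$ and let $x=U_iw+g$, as in
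Lemma~\ref{lem:cover}. Put $C_1=Ce^{\xi}\in[1,K]$ and $\Delta=\xi C^2d$. Let
$\mathcal E$ be the event that
\[
  \norm{U_i}\le R,\qquad\norm g\ge\sqrt d/2,\qquad
  \norm x^2-C_1^2\norm g^2>(K^2-C_1^2)d-\Delta .
\]
When we average over the matrices as well, the coordinate pairs $(x_j,g_j)$ are
independent and Gaussian, with variances $K^2$ and $1$ and covariance $1$. So
$\norm x^2-C_1^2\norm g^2$ has mean $(K^2-C_1^2)d$. By~\eqref{eq:params}, its
variance is
\[
  \big(2(K^4-1)+2(C_1^2-1)^2\big)d\le6K^4(1-K^{-2})d=O(C^4\xi d)=o(\Delta^2).
\]
Thus $\mathcal E$ fails with probability at most $\beta+o(1)$. By Markov's
inequality, with probability at least $2/3$ over the matrices, its conditional
failure probability is at most $3\beta+o(1)$. Fix matrices that have this
property and the property in Lemma~\ref{lem:cover}. Let $G$ be given by
Lemma~\ref{lem:model}, applied with $\rho=\lambda R$ to those matrices
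$\lambda U_i$ for which $\norm{U_i}\le R$. The input to the algorithm is
$\lambda x$.

\emph{Every algorithm fails.} Take a deterministic algorithm. Rescale it by
$\lambda$, convert it to a strategy of length $q$, and let $y$ be the transcript
of $x$. Under $\mathcal N(0,K^2I_q)$, the squared norm has mean $K^2q$ and
variance $2K^4q=O(C^4\xi d)=o(\Delta^2)$. So by Lemma~\ref{lem:cover}, we have
$\norm y^2\le K^2q+\Delta$ except with probability $7\beta+o(1)$. When this and
$\mathcal E$ both hold,
\[
  \norm x^2-\norm y^2-C_1^2\norm g^2>K^2(d-q)-C_1^2d-2\Delta
  =C^2d\,(e^{4\xi}-e^{2\xi}-2\xi)\ge0 .
\]
By~\eqref{eq:energy}, the output then satisfies
\[
  \norm{\lambda x-x^*}>\lambda C_1\norm g
  \ge C\lambda\norm g+\lambda\xi C\sqrt d/2
  =C\norm{\lambda x-\lambda U_iw}+\delta .
\]
Since $\lambda U_iw\in G(B_k(r))$, this violates~\eqref{eq:goal}. The success
probability is at most $10\beta+o(1)$, which is eventually less than $\eta$.
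\end{proof}

\section{Upper bound proof}

Most of this section proves Theorem~\ref{thm:finite}, and until that proof is
complete we work under its hypotheses, with implied constants depending only on
$\eta$. We analyze three ingredients, combine them into one phase of the
decoder, and then schedule the phases.

\paragraph{Notation.}
Let $s^*$ be a point of $S$ nearest to $x$, and let $\sigma=\norm{x-s^*}$. Almost
surely, a point of $S$ agrees with $x$ on the first measurement only if it
equals $x$. The decoder checks for such a point first, so we may assume
$\sigma>0$. Put
\[
  \ell=\log\frac{C}{\sqrt{1-m/n}},\qquad\text{so that}\qquad
  m\ell\ge(1+\eta)H\quad\text{and}\quad\ell\ge\frac m{2n}.
\]
We use the following constants, which depend only on $\eta$:
\[
  \theta=\frac\eta{22},\quad
  \ell^*=\frac{1+\eta}{\eta}\Big(2+\frac12\log\frac1\eta\Big),\quad
  h^*=\frac{3\ell^*}{\theta},\quad
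  \gamma=\frac{\theta e^{-2h^*}}{14},\quad
  W=\Big\lceil\frac{33}{\theta^2\gamma^2}\Big\rceil .
\]
Let $P_t$ be the orthogonal projection onto the orthogonal complement of the
first $t$ rows of $A$, and define
\[
  |v|_t=\sqrt{\frac{n}{n-t}}\,\norm{P_tv}.
\]
The first $t$ measurements determine $(I-P_t)x$. So if $\Gamma$ is any block of
rows of $A$, the decoder can compute $\Gamma P_t(x-c)$ for any $c$ it chooses.

\paragraph{Drift of the norm.}

\begin{lemma}\label{lem:drift}
Let $t\le t'\le m$ and $\zeta>0$. Condition on the first $t$ rows, and fix a
vector $v$. Except with probability $2(t'-t)/(\eta\zeta m)^2$, we have
$|v|_i\le e^{\zeta\ell}|v|_t$ for all $t\le i\le t'$.
\end{lemma}
\begin{proof}
We may assume $P_tv\ne0$. Each new row removes a uniformly random direction from
the remaining subspace. So $|v|_i^2/|v|_t^2$ is a martingale with mean $1$, and
for $t'>t$ the ratio $\norm{P_{t'}v}^2/\norm{P_tv}^2$ has the
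$\mathrm{Beta}(\frac{n-t'}2,\frac{t'-t}2)$ distribution. The final variance of
the martingale is therefore
\[
  \frac{2(t'-t)}{(n-t')(n-t+2)}\le\frac{2(t'-t)}{\eta^2n^2}.
\]
Since $e^{2\zeta\ell}-1\ge\zeta m/n$, Kolmogorov's maximal inequality gives the
result.
\end{proof}

\paragraph{A first estimate.}
The following is the usual union bound for the best-fitting point
(compare~\cite{JM16}).

\begin{lemma}\label{lem:nearest}
Let $\Gamma$ consist of the first $b$ rows of $A$, and let $c\in S$ minimize
$\norm{\Gamma(x-c)}$. Then $\norm{x-c}\le e^{H/b+2}\sigma$ except with
probability $1/b$.
\end{lemma}
\begin{proof}
By Chebyshev's inequality, $\norm{\Gamma(x-s^*)}\le2\sqrt b\,\sigma$ except with
probability $2/(9b)$. If $\norm{x-s}>e^{H/b+2}\sigma$, then by
Fact~\ref{fact:gauss} the probability that
$\norm{\Gamma(x-s)}\le2\sqrt b\,\sigma$ is at most
$(2e^{-3/2})^be^{-H}\le2^{-b}e^{-H}$. Take a union bound over $S$.
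\end{proof}

\paragraph{The angle test.}
Let $0<h\le h^*$, $b\ge2/\theta$ and $\mu=\sqrt{e^{2h}-1}$. Note that
$2h\le\mu^2\le2he^{2h^*}$. Let $\Gamma$ be a $b\times n$ standard Gaussian
matrix, and fix $u\in\R^n$. Say that $v$ \emph{passes} if $\Gamma u$ and
$\Gamma v$ are nonzero and
\[
  \cot\angle(\Gamma u,\Gamma v)\ge(1-\gamma)\mu ,
\]
where $\cot0=+\infty$ and $\cot\pi=-\infty$. Let $\mathcal G$ be the event that
$\frac12\norm u\le\norm{\Gamma u}/\sqrt b\le2\norm u$. It fails with probability
$O(1/b)$, which is $O(1/(bh))$.

\begin{lemma}\label{lem:test}
Let $u$ and $v$ be fixed nonzero vectors.
\begin{enumerate}
\item[(1)] If $\norm{u-v}\le e^{-h}\norm u$, then $v$ passes except with
probability $O(1/(bh))$.
\item[(2)] If $\cos\angle(u,v)\le\gamma\sqrt h$, then
$\Pr[v\text{ passes and }\mathcal G\text{ holds}]\le e^{-(1-\theta)bh}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are immediate if $u$ and $v$ are collinear. Otherwise, decompose $v$
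along $u$ and orthogonally to $u$. This shows that
\[
  \cot\angle(\Gamma u,\Gamma v)=\frac{X\cot\angle(u,v)+Z}{Y},
\]
where $X=\norm{\Gamma u}/\norm u\sim\chi_b$, $Y\sim\chi_{b-1}$ and
$Z\sim\mathcal N(0,1)$ are independent.

In case (1), the angle between $u$ and $v$ is acute and has sine at most
$e^{-h}$, so its cotangent is at least $\mu$. Thus $v$ passes if
$\mu X+Z-(1-\gamma)\mu Y\ge0$. By Fact~\ref{fact:gauss}, this variable has mean
at least $\gamma\mu\sqrt{b-1}$ and variance at most $1+2\mu^2$. Apply
Chebyshev's inequality.

In case (2), $\gamma^2h\le1/2$ gives
$\cot\angle(u,v)\le\gamma\sqrt{2h}\le\gamma\mu$. If $v$ passes and $\mathcal G$
holds, then $Z\ge(1-\gamma)\mu Y-2\gamma\mu\sqrt b$. We use
$\Pr[Z\ge z]\le e^{-z_+^2/2}$, together with the inequality
$(z_1-z_2)_+^2\ge(1-\gamma)z_1^2-z_2^2/\gamma$ for $z_1,z_2\ge0$. These bound the
probability by
\[
  e^{2\gamma\mu^2b}\,\E e^{-(1-\gamma)^3\mu^2Y^2/2}
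  =e^{2\gamma\mu^2b}\big(1+(1-\gamma)^3\mu^2\big)^{-(b-1)/2}.
\]
By Bernoulli's inequality,
$1+(1-\gamma)^3\mu^2\ge(1+\mu^2)^{1-3\gamma}=e^{2h(1-3\gamma)}$. So the logarithm
of the bound is at most
$-bh\,(1-3\gamma-4\gamma e^{2h^*}-1/b)\le-(1-\theta)bh$.
\end{proof}

\paragraph{One phase of the decoder.}
A \emph{phase} with parameters $(h,b)$ starts from the current estimate $c$,
sets $\cL=S$, and reads the next $W$ blocks of $b$ rows each. It processes the
block $\Gamma$ consisting of rows $t+1,\dots,t+b$ as follows.
\begin{enumerate}
\item Write $u=P_t(x-c)$ and $v_s=P_t(s-c)$. Let
$\cL'=\{s\in\cL: v_s\text{ passes}\}$.
\item If $|\cL'|\le e^{-(1-2\theta)bh}|\cL|$, call the block \emph{shrinking} and
leave $c$ unchanged. Otherwise call it \emph{moving}, draw $s$ uniformly from
$\cL'$, and update
\[
  c\leftarrow c+\frac{\gamma\sqrt h}{2}\cdot\frac{\norm{\Gamma u}}{\sqrt b}
  \cdot\frac{v_s}{\norm{v_s}} .
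\]
\item Set $\cL\leftarrow\cL'$.
\end{enumerate}
These steps use $u$ only through $\Gamma u$, which the decoder knows. After $t$
rows have been read, we measure progress by the potential
\[
  \psi=\log\frac{|x-c|_t}{e^{\theta\ell}\sigma}\in[-\infty,\infty).
\]
Let $\mathcal D$ be the event that $|x-s^*|_t\le e^{\theta\ell}\sigma$ for all
$t\le m$. By Lemma~\ref{lem:drift}, it fails with probability $O(1/m)$.

\begin{lemma}\label{lem:phase}
Consider a phase that ends by row $m$, with $\ell/2\le h\le h^*$, $b\ge2/\theta$
and $(1-3\theta)Wbh\ge H$. Outside an event of probability $O(1/(bh)+b/m^2)$, the
following implication holds. If $\mathcal D$ occurs and $\psi\le2h/\theta$ at the
start of the phase, then $\psi\le(1+\theta)h$ at its end.
\end{lemma}
\begin{proof}
Condition on everything that precedes a block. Then $c$, $u$, $\cL$ and the
$v_s$ are fixed, and $\Gamma$ is standard Gaussian. Except with probability
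$O(1/(bh)+b/m^2)$, all of the following hold.
\begin{enumerate}
\item[(a)] The estimate $c$ held at the start of the block has
$|x-c|_{t+b}\le e^{\theta h/W}|x-c|_t$.
\item[(b)] The event $\mathcal G$ holds.
\item[(c)] If $u\ne0$ and $\norm{u-v_{s^*}}\le e^{-h}\norm u$, then $v_{s^*}$
passes.
\item[(d)] If the block is moving, the chosen $s$ has
$\cos\angle(u,v_s)>\gamma\sqrt h$.
\end{enumerate}
Here (a) is Lemma~\ref{lem:drift} with $\zeta=\theta/(2W)$, and (c) is
Lemma~\ref{lem:test}(1). For (d), call $s$ bad if
$\cos\angle(u,v_s)\le\gamma\sqrt h$. By Lemma~\ref{lem:test}(2), the expected
number of bad elements of $\cL'$, counted only when $\mathcal G$ holds, is at
most $e^{-(1-\theta)bh}|\cL|$. A moving block draws from more than
$e^{-(1-2\theta)bh}|\cL|$ elements. So the probability that (b) holds and (d)
fails is at most $e^{-\theta bh}\le1/(\theta bh)$. Since $W$ is a constant, we
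may assume that (a)--(d) hold in every block of the phase.

By (a), a shrinking block increases $\psi$ by at most $\theta h/W$. Now consider
a moving block, and let $\alpha=\gamma\sqrt h$. By (b), the step has length
$\tau\norm u$ for some $\tau\in[\alpha/4,\alpha]$. By (d), it multiplies
$\norm{P_t(x-c)}^2$ by at most $1-2\tau\alpha+\tau^2\le1-\alpha^2/4$. So it
decreases $\log|x-c|_t$ by at least $\gamma^2h/8$. For any vector, passing from
$|\cdot|_t$ to $|\cdot|_{t+b}$ increases the logarithm by at most
\[
  \frac12\log\frac{n-t}{n-t-b}\le\frac{b}{2\eta n}\le\frac{m}{2\eta nW}
  \le\frac{2h}{\eta W}\le\frac{\gamma^2h}{16}.
\]
A moving block therefore decreases $\psi$ by at least $\gamma^2h/16$.

It follows that if $\psi\le h$ at the start of some block, then
$\psi\le(1+\theta)h$ at the end of the phase. Suppose instead that $\psi>h$ at
the start of every block. Then $\mathcal D$ gives
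$\norm{u-v_{s^*}}=\norm{P_t(x-s^*)}<e^{-h}\norm u$ in every block. By (c), $s^*$
stays in the list throughout. The list starts with at most $e^H$ elements, so the
number of shrinking blocks is at most
\[
  \frac{H}{(1-2\theta)bh}\le\frac{1-3\theta}{1-2\theta}\,W\le(1-\theta)W .
\]
On the other hand, $\psi$ starts at no more than $2h/\theta$, gains at most
$\theta h$ in total, and still exceeds $h$ when the last block begins. So fewer
than $32/(\theta\gamma^2)+1\le\theta W$ blocks are moving. This accounts for
fewer than $W$ blocks, a contradiction.
\end{proof}

\paragraph{Upper bound.}
We run phases with geometrically decreasing values of $h$. The last phase uses
almost all of the rows.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We may assume that $m$ and $H$ exceed a sufficiently large constant depending on
$\eta$, since otherwise the claim is vacuous. If $\ell\ge\ell^*$, then
\[
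  \frac Hm+2\le\frac{\ell}{1+\eta}+2\le\ell+\frac12\log\eta\le\log C,
\]
and Lemma~\ref{lem:nearest} with $b=m$ proves the theorem. So assume
$\ell<\ell^*$.

Initialize $c$ by applying Lemma~\ref{lem:nearest} to the first
$\lfloor\theta m\rfloor\ge\theta m/2$ rows. We have
$|v|_t\le\eta^{-1/2}\norm v$ for all $v$ and all $t\le m$. So except with
probability $O(1/m)$, the potential at this point satisfies
\[
  \psi\le\frac{2\ell}{\theta}+2+\frac12\log\frac1\eta\le h^* .
\]
For $j\ge0$, define
\[
  h_j=(1-3\theta)\ell\,\theta^{-j},\qquad
  b_j=\big\lfloor(1-4\theta)(2\theta)^jm/W\big\rfloor ,
\]
and let $J\ge0$ be the largest index with $h_J\le h^*$. Run the phases
$(h_j,b_j)$ in the order $j=J,J-1,\dots,0$. The total number of rows read is at
most $\theta m+\frac{1-4\theta}{1-2\theta}m\le m$. Since $m\ell\ge H$ is large,
every $j\le J$ has
\begin{equation}\label{eq:budget}
  Wb_jh_j\ge(1-7\theta)2^jm\ell-Wh^*\ge(1-8\theta)2^jm\ell .
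\end{equation}
Hence $(1-3\theta)Wb_jh_j\ge(1-11\theta)(1+\eta)H\ge H$. This also gives
$b_j\ge H/(Wh^*)\ge2/\theta$. As $h_j\ge\ell/2$, Lemma~\ref{lem:phase} applies to
every phase. By~\eqref{eq:budget}, the exceptional probabilities sum to
\[
  O\Big(\sum_j\frac{2^{-j}}{H}+\sum_j\frac{b_j}{m^2}\Big)
  =O\Big(\frac1H+\frac1m\Big).
\]

Suppose that $\mathcal D$ holds and no exceptional event occurs. Phase $J$ starts
with $\psi\le h^*<h_J/\theta$. By induction, each later phase $j$ starts with
$\psi\le(1+\theta)h_{j+1}\le2h_j/\theta$. So the last phase ends with
$\psi\le(1+\theta)h_0$. Apply Lemma~\ref{lem:drift} with $\zeta=\theta$ to $x-c$
and the unread rows. Except with a further probability $O(1/m)$,
\[
  |x-c|_m\le e^{(1+\theta)(1-3\theta)\ell+2\theta\ell}\sigma\le e^\ell\sigma .
\]
The decoder outputs $x^*=(I-P_m)x+P_mc$. Its error is
\[
  \norm{P_m(x-c)}=\sqrt{1-m/n}\;|x-c|_m\le\sqrt{1-m/n}\;e^\ell\sigma=C\sigma .
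  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $m\ge n$, the measurements determine $x$ almost surely. Otherwise, let $S$ be
the image under $G$ of a $\delta/(CL)$-net of $B_k(r)$. We can take $|S|\le e^H$
with $H=k\log(3CT)$, and
\[
  C\min_{s\in S}\norm{x-s}\le C\min_{z\in B_k(r)}\norm{x-G(z)}+\delta .
\]
Keep only $m'=\lfloor(1-\eta/4)m\rfloor\le(1-\eta/4)n$ of the measurements. For
small $\kappa$ we have $m'\ge(1-\eta/3)m\ge(1+\eta/2)m_0$. Since $\Phi(m)/m$ is
increasing and $T$ is large,
\[
  \Phi(m')\ge(1+\eta/2)k\log(CT)\ge(1+\eta/4)H .
\]
Apply Theorem~\ref{thm:finite} with $\eta/4$ in place of $\eta$. Its failure
probability is at most $\eta$ once $\kappa$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Let $Q=\min(n,k\log(CT)/\log C)\ge1$ be the claimed order. We have $m_0\le Q$,
because $\Phi(m)\ge m\log C$. We have $m_0\ge Q/2$, because
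$\Phi(Q/2)\le\frac Q2\log(\sqrt2\,C)\le Q\log C$. Fix $\kappa$ so that
Theorems~\ref{thm:lower} and~\ref{thm:upper} hold with $\eta=1/5$. Choose a
constant $T_0\ge\max(4,1/\kappa)$ such that $1+\log_2T\le T^\kappa$ for all
$T\ge T_0$.

If $T\ge T_0$, then $m_0\le kT^\kappa$. The two theorems give the upper bound,
and also the lower bound when $Q\ge2/\kappa$. If $4\le T<T_0$, then
$Q=\Theta(\min(n,k))$. The upper bound follows by decreasing $\delta$ until
$T=T_0$. The lower bound follows from Lemma~\ref{lem:linear} with $\theta=1/4$,
once $Q$ exceeds a constant. Finally, when $Q$ is bounded it is enough to show
that one measurement is necessary. This holds because, for the model of
Lemma~\ref{lem:linear}, no output satisfies~\eqref{eq:goal} for both of the
inputs $\pm(Lr,0,\dots,0)$.
\end{proof}

\appendix
\section{Gaussian estimates and a spherical identity}

\begin{fact}\label{fact:gauss}
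Let $X\sim\chi_b$ be the norm of a standard Gaussian vector in $\R^b$.
\begin{enumerate}
\item[(1)] $\mathrm{Var}(X^2)=2b$, $\mathrm{Var}(X)\le1$, and
$\E X\ge\sqrt{b-1}$.
\item[(2)] $\Pr[X\le t\sqrt b]\le(\sqrt e\,t)^b$ for $0<t\le1$.
\item[(3)] A $d\times k$ matrix with independent $\mathcal N(0,1)$ entries has
expected operator norm at most $\sqrt d+\sqrt k$.
\end{enumerate}
\end{fact}
\begin{proof}
In (1), the first claim is a direct computation, the second is the Gaussian
Poincar\'e inequality, and the third follows from the second. For (2), apply
Markov's inequality using $\E e^{-aX^2/2}=(1+a)^{-b/2}$ with $a=t^{-2}-1$.
Part (3) is a standard consequence of the Sudakov--Fernique inequality;
see~\cite[Section~7.3]{Ver18}.
\end{proof}

\begin{fact}\label{fact:sphere}
If $\Sigma\in\R^{k\times k}$ is positive definite and $w$ is uniform on the unit
sphere of $\R^k$, then $\E(w^\top\Sigma w)^{-k/2}=(\det\Sigma)^{-1/2}$.
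\end{fact}
\begin{proof}
Both sides equal the volume of $\{z:z^\top\Sigma z\le1\}$ divided by the volume
of the unit ball. The left side computes this ratio in polar coordinates, and the
right side by a linear change of variables.
\end{proof}

\end{document}
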